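\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\PD}{\mathbf{PD}}
\newcommand{\Inql}{\mathbf{InqL}}
\newcommand{\PT}{\mathbf{PT}_0}
\newcommand{\FT}{\mathbf{FT}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\leqc}{\leq_{\mathsf c}}
\newcommand{\cnt}{{\divideontimes}}
\newcommand{\bneg}{{\sim}}
\newcommand{\res}{{\upharpoonright}}

\title{Functional Incompleteness in Propositional Team Semantics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The conjunction and the tensor of propositional dependence logic are the team versions of classical conjunction and disjunction. Every monotone truth function has such a team version, and none of them adds expressive power to the logic. We show that no set of connectives of bounded arity defines all of them uniformly, provided that each connective is evaluated on a team by inspecting its subteams. Neither does any finite set of connectives with first-order truth conditions. Thus the gap between definability and uniform definability cannot be closed by adding finitely many connectives of either kind. We also show that the arity hierarchy of connectives is strict at every level. Finally, in propositional dependence logic, and in its extensions up to full propositional team logic, the team version of a monotone truth function is uniformly definable if and only if the function is read-once.
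\end{abstract}

\section{Introduction}

In this paper, we ask whether propositional team semantics has a finite functionally complete set of connectives, and we answer the question in the negative.

\emph{Team semantics}, due to \citet{Hodges97}, evaluates formulas on sets of valuations. It underlies both \emph{dependence logic} \citep{Vaananen07} and \emph{inquisitive logic} \citep{CR11}. Propositional dependence logic ($\PD$) and inquisitive logic ($\Inql$) express all non-empty downward closed team properties of finitely many variables. In classical logic, a language that expresses all properties also defines all connectives, since one can substitute into a definition. Team logics are not closed under substitution, and this inference fails for them. \citet{Yang17} proved that intuitionistic disjunction and implication are not \emph{uniformly definable} in $\PD$: each of their instances has an equivalent in $\PD$, but no single template provides these equivalents.

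One may suspect that $\PD$ just has too few primitives, and that a better chosen finite stock would restore the classical situation. We show that this is not so. Every monotone truth function $f$ has a canonical \emph{team version} $\widehat f$, and the two connectives of $\PD$ are the team versions of conjunction and disjunction. Classically, these two functions and the constants generate all monotone truth functions. Our main result (Theorem~\ref{main}) is that for $m=2^k$ the team version of
\[
(x_1\text{ or }(y_1\text{ and }z))\text{ and }\dots\text{ and }(x_m\text{ or }(y_m\text{ and }z))
\]
cannot be uniformly defined even from \emph{all} connectives of arity at most $k$ whose truth on a team is determined by the truth of their arguments on its subteams. These connectives need not be monotone or computable, and they need not preserve downward closure. The same method shows that each increase in arity gives new connectives (Theorem~\ref{hierarchy}). A second argument covers finite sets of connectives that may look beyond the current team, as long as their truth conditions are first-order (Theorem~\ref{elementary}). For the standard logics we then determine exactly which team versions are uniformly definable (Theorem~\ref{readonce}). For instance, the ternary majority connective is not uniformly definable even when both intuitionistic connectives and Boolean negation are added to $\PD$.

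Uniform definability in team semantics was studied by \citet{Galliani13}, who answered a question of \citet{KV09} about first-order dependence logic, and by \citet{Ciardelli09} for inquisitive logic. Yang's conjecture that the tensor is not uniformly definable in $\Inql$ was confirmed by \citet{CB19}. Further results are in \citet{Barbero24} and, for convex logics, in \citet{AK25}. Each of these results concerns a particular operator and a particular language, whereas our main theorem applies to all choices of primitives at once. In this respect it is closer to the arity hierarchies for generalized quantifiers \citep{Hella89}, and to the failure over trees \citep{RM01} of the finite basis theorem for temporal logic of \citet{Kamp68}. Our use of the Hales--Jewett theorem is modelled on Ramsey-theoretic lower bounds in multiparty communication complexity \citep{CFL83,CKKSTT07}.

The paper has the following plan. Section~\ref{sec:logics} recalls the logics. Section~\ref{sec:uniform} introduces uniform definability and the classes of connectives that we consider. In Section~\ref{sec:contexts} we prove two lemmas on what contexts can distinguish, and in Section~\ref{sec:results} we derive the main results.

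\section{Propositional team logics}\label{sec:logics}

In this section, we fix notation and recall the facts that we need. Proofs can be found in \citet{YV16,YV17} and \citet{CR11}.

Let $\mathrm{Prop}$ be a countably infinite set of variables. A \emph{team} is a set of valuations $v:\mathrm{Prop}\to\{0,1\}$, and a \emph{team property} is a set of teams. A \emph{logic} is given by a set of atoms, interpreted as team properties, and a set of connectives, interpreted as operations on team properties. We write $X\models\phi$ if the team $X$ has the property denoted by $\phi$, and $\phi\equiv\psi$ if $\phi$ and $\psi$ denote the same property. All logics are assumed to satisfy \emph{Locality}: if the finite set $N$ contains the variables of $\phi$, then the truth of $\phi$ on $X$ depends only on $X\res N=\{v\res N\mid v\in X\}$. For such $N$ we also evaluate $\phi$ on subsets of $2^N$, and we write $\llbracket\phi\rrbracket_N$ for the set of those that satisfy it.

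\begin{definition}
The standard atoms and connectives are interpreted as follows.
\begin{itemize}
\item $X\models p$ iff $v(p)=1$ for all $v\in X$, and $X\models\neg p$ iff $v(p)=0$ for all $v\in X$.
\item $X\models\bot$ iff $X=\emptyset$.
\item $X\models{=}(\vec p,q)$ iff any two members of $X$ that agree on $\vec p$ agree on $q$.
\item $X\models\phi\wedge\psi$ iff $X\models\phi$ and $X\models\psi$.
\item $X\models\phi\otimes\psi$ iff $X=Y\cup Z$ for some $Y\models\phi$ and $Z\models\psi$.
\item $X\models\phi\vee\psi$ iff $X\models\phi$ or $X\models\psi$.
\item $X\models\phi\to\psi$ iff every subteam of $X$ that satisfies $\phi$ satisfies $\psi$.
\item $X\models\bneg\phi$ iff $X\not\models\phi$.
\end{itemize}
\end{definition}

The logic $\PD$ has all the above atoms and the connectives $\wedge,\otimes$. The logic $\Inql$ has the atoms $p,\bot$ and the connectives $\wedge,\vee,\to$. Adding $\vee$ and $\to$ to $\PD$ gives $\PT$. By \emph{full propositional team logic} ($\FT$) we mean $\PT$ extended with $\bneg$ and with all atoms that satisfy Locality, such as independence and inclusion atoms. We write $\top$ for a formula true on all teams, such as $p\otimes\neg p$.

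Formulas of $\PT$ are true on the empty team and \emph{downward closed}, that is, their truth passes to subteams. Conversely, we have the following.

\begin{thm}[\citealp{YV16,CR11}]\label{complete}
Let $N$ be a non-empty finite set of variables. Every non-empty downward closed family of subsets of $2^N$ equals $\llbracket\phi\rrbracket_N$ for some $\PD$-formula $\phi$, and also for some $\Inql$-formula $\phi$.
\end{thm}

\begin{cor}\label{realize}
Let $X$ be a finite team and $\mathcal K$ a non-empty downward closed family of subteams of $X$. There is a $\PD$-formula $\theta$ such that for all $Y\subseteq X$, we have $Y\models\theta$ iff $Y\in\mathcal K$.
\end{cor}
\begin{proof}
Choose $N$ so that the members of $X$ have distinct restrictions to $N$, and apply Theorem~\ref{complete} to $\{Y\res N\mid Y\in\mathcal K\}$.
\end{proof}

In view of this corollary, we will often specify a $\PD$-formula just by saying on which subteams of a given finite team it is true.

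\section{Uniform definability and team versions of truth functions}\label{sec:uniform}

In this section, we recall uniform definability from \citet{Yang17}. We then describe the connectives that we allow as primitives, and those that we try to define.

\begin{definition}
A \emph{context} $\phi[r_1,\dots,r_n]$ for a logic $\LL$ is built from the atoms of $\LL$ and the place holders $r_1,\dots,r_n$ by the connectives of $\LL$. An $n$-ary connective $\cnt$ is \emph{uniformly definable} in $\LL$ if for some context $\phi$ for $\LL$,
\[
\phi[\theta_1,\dots,\theta_n]\equiv\cnt(\theta_1,\dots,\theta_n)\quad\text{for all $\LL$-formulas }\theta_1,\dots,\theta_n.
\]
We write $\LL_1\leq\LL_2$ if every $\LL_1$-formula is equivalent to an $\LL_2$-formula. We write $\LL_1\leqc\LL_2$, and call $\LL_1$ \emph{compositionally translatable} into $\LL_2$, if every atom of $\LL_1$ is equivalent to an $\LL_2$-formula and every connective of $\LL_1$ is uniformly definable in $\LL_2$.
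\end{definition}

If $\PD\leq\LL$, then a uniform definition in $\LL$ must be correct for all arguments from $\PD$. Our negative results use only such arguments.

The question of functional completeness needs some restriction on what counts as a connective. The properties definable in $\PD$ form a countably infinite set. This set carries a pairing function, and so every operation on it is a composition of binary ones \citep[cf.][]{Sierpinski45}. Such a coding of pairs has nothing to do with evaluating a formula on a team. We consider two ways of excluding it.

\begin{definition}\label{subteam}
Let $\cnt$ be an $n$-ary connective.
\begin{description}
\item[(i)] It is a \emph{subteam connective} if, whenever $\theta_i$ and $\theta_i'$ agree on all subteams of a team $X$ for each $i$, the formulas $\cnt(\theta_1,\dots,\theta_n)$ and $\cnt(\theta_1',\dots,\theta_n')$ agree on $X$.
\item[(ii)] It is \emph{elementary} if one first-order formula defines $\llbracket\cnt(\theta_1,\dots,\theta_n)\rrbracket_N$ in the structure
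\[
\bigl(\wp(2^N),\subseteq,\llbracket\theta_1\rrbracket_N,\dots,\llbracket\theta_n\rrbracket_N\bigr),
\]
for all arguments and all finite $N$ containing their variables.
\end{description}
\end{definition}

The connectives $\wedge,\otimes,\vee,\to,\bneg$ have both properties. Condition (i) allows a completely arbitrary rule for each team $X$. Condition (ii) allows connectives that look outside $X$. An example is the linear implication of \citet{AV09}, where $X\models\phi\multimap\psi$ iff $X\cup Y\models\psi$ for all $Y\models\phi$.

We now turn to the connectives to be defined. To keep truth functions apart from connectives, we write classical conjunction as a product and classical disjunction as a sum, with $1+1=1$. We identify a tuple in $\{0,1\}^n$ with the set of its coordinates that have value $1$.

\begin{definition}[team version]
Let $f:\{0,1\}^n\to\{0,1\}$ be monotone. Its \emph{team version} is the $n$-ary connective $\widehat f$ such that $X\models\widehat f(\theta_1,\dots,\theta_n)$ iff there are $Y_1,\dots,Y_n\subseteq X$, called \emph{witnesses}, with
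\[
Y_i\models\theta_i\ \text{ for all }i,\qquad f(\{i\mid v\in Y_i\})=1\ \text{ for all }v\in X.
\]
\end{definition}

The team versions of $xy$ and $x+y$ are $\wedge$ and $\otimes$. The team version of the majority function $xy+yz+xz$ asks for three witnesses that cover every valuation at least twice. This is a form of the familiar lifting of an operation to sets; for related liftings in team semantics, see \citet{HLV24} and \citet{EL23}. Clearly $\widehat f$ is an elementary subteam connective. The next lemma shows that it adds no expressive power to $\PD$, and that it is the canonical extension of $f$. Recall that $\theta$ is \emph{flat} if it is true on exactly the subsets of some set $|\theta|$ of valuations.

\begin{lem}\label{versions}
Let $f$ be a monotone truth function.
\begin{description}
\item[(i)] The extension $\PD(\widehat f)$ of $\PD$ by $\widehat f$ satisfies $\PD(\widehat f)\leq\PD$.
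\item[(ii)] On arguments from $\PD$, $\widehat f$ is the only connective that distributes over $\vee$ in each argument and maps flat $\theta_1,\dots,\theta_n$ to the flat property given by $f(|\theta_1|,\dots,|\theta_n|)$.
\end{description}
\end{lem}
\begin{proof}
(i) Empty witnesses show that $\widehat f$ preserves truth on the empty team. Intersecting the witnesses with a subteam shows that it preserves downward closure. For Locality, suppose that $N$ contains the variables of the arguments, that $X\res N=X'\res N$, and that $Y_1,\dots,Y_n$ are witnesses for $X$. Since $f$ is monotone, the teams $\{v\in X'\mid v\res N\in Y_i\res N\}$ are witnesses for $X'$. Now apply Theorem~\ref{complete}.

(ii) Distributivity is immediate, and for flat arguments we may take $Y_i=X\cap|\theta_i|$. Uniqueness holds because every $\PD$-formula is equivalent to a finite $\vee$-disjunction of flat formulas.
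\end{proof}

\section{Contexts for team logics}\label{sec:contexts}

In this section, we construct arguments that a given context cannot tell apart. They will differ only on subteams that omit exactly one valuation from a large team $X$. Information about such a subteam can be passed on only to $X$ itself, where each subformula has room for a single truth value.

We first treat arbitrary subteam connectives. Let $\Sigma$ be a set of subsets of $\{1,\dots,m\}$, called \emph{letters}, and let $X$ be a finite team with at least two members. For each \emph{labelling} $w:X\to\Sigma$ and each $i\leq m$, choose a $\PD$-formula $\theta_i^w$ such that for all $Y\subseteq X$,
\begin{equation}\label{theta}
Y\models\theta_i^w\iff |X\setminus Y|\geq2,\ \text{ or }\ X\setminus Y=\{v\}\text{ for some $v$ with }i\in w(v).
\end{equation}
This is possible by Corollary~\ref{realize}. Note that $X\not\models\theta_i^w$.

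Let $\phi[r_1,\dots,r_n]$, where $n\geq m$, be a context built with subteam connectives. Once $\PD$-formulas $\eta_{m+1},\dots,\eta_n$ have been fixed as \emph{side arguments}, we write
\[
\psi^w=\psi[\theta_1^w,\dots,\theta_m^w,\eta_{m+1},\dots,\eta_n]
\]
for each subformula $\psi$ of $\phi$.

\begin{lem}\label{layers}
If $Y\subseteq X$ and $|X\setminus Y|\geq2$, then the truth of $\psi^w$ on $Y$ does not depend on $w$. For $v\in X$, the truth of $\psi^w$ on $X\setminus\{v\}$ depends on $w$ only through $w(v)$.
\end{lem}
\begin{proof}
By induction on $\psi$, if $\theta_i^w$ and $\theta_i^{w'}$ agree on all subteams of $Y$ for each $i$, then so do $\psi^w$ and $\psi^{w'}$. By \eqref{theta}, the hypothesis holds if $|X\setminus Y|\geq 2$, and also if $Y=X\setminus\{v\}$ and $w(v)=w'(v)$.
\end{proof}

To control the truth values on $X$ itself we use the following theorem. We write $[s]=\{1,\dots,s\}$.

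\begin{thm}[\citealp{HJ63}]\label{HJ}
For all $s,c\geq1$ there is $d$ with the following property. For every colouring of $[s]^d$ with $c$ colours, there are a non-empty $I\subseteq[d]$ and tuples $\sigma^1,\dots,\sigma^s\in[s]^d$ of the same colour that agree outside $I$ and satisfy $\sigma^j_l=j$ for all $j\in[s]$ and $l\in I$.
\end{thm}

Fix a letter $o\in\Sigma$. A set $B\subseteq X$ \emph{carries} a word $u$ under a labelling if the labels of its members, listed in some order, form $u$ followed by copies of $o$. For a two-element set $e\subseteq\Sigma$, an \emph{$e$-variant} of $u$ is a word that becomes equal to $u$ when the two letters of $e$ are identified. The next lemma is the main step of the paper.

\begin{lem}\label{key}
Suppose that all connectives in $\phi$ are subteam connectives of arity at most $k$, and that $|\Sigma|>2^k$. Let $u$ be a non-empty word over $\Sigma$, and for each two-element $e\subseteq\Sigma$ let $u_e$ be an $e$-variant of $u$. Then there is a finite team $X$, partitioned into blocks, such that for every choice of side arguments there are labellings $w$ and $w^*$ with the following properties:
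\begin{description}
\item[(i)] under $w$, every block carries one of the words $u_e$;
\item[(ii)] under $w^*$, one or more blocks carry $u$, and each remaining block carries one of the words $u_e$;
\item[(iii)] $X\models\phi^w$ iff $X\models\phi^{w^*}$.
\end{description}
\end{lem}
\begin{proof}
Let $\psi_1,\dots,\psi_s$ list the subformulas of $\phi$, each after its own proper subformulas. Let $h$ be the length of $u$, and let $d$ be given by Theorem~\ref{HJ} for $s$ and $2^s$ colours. Take a team $X$ consisting of $d$ disjoint blocks $B_1,\dots,B_d$, each of size $h\cdot2^{s|\Sigma|}$. Fix any side arguments.

For $v\in X$, $j\in[s]$ and $a\in\Sigma$, let $t_v(j,a)$ be the truth value of $\psi_j^w$ on $X\setminus\{v\}$ when $w(v)=a$. This is well defined by Lemma~\ref{layers}. There are at most $2^{s|\Sigma|}$ functions $t_v$. Hence each block $B_l$ contains a set $C_l$ of $h$ valuations that share one such function, say $t^l$. Fix an order on $C_l$. To \emph{write} a word of length $h$ on $B_l$ is to label $C_l$ by that word, in this order, and to label the rest of $B_l$ by $o$.

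The formula $\psi_j$ has at most $k$ immediate subformulas, and $|\Sigma|>2^k$. So for all $l$ and $j$ there is a two-element set $e(l,j)=\{a,a'\}\subseteq\Sigma$ such that
\begin{equation}\label{merge}
t^l(i,a)=t^l(i,a')\quad\text{whenever $\psi_i$ is an immediate subformula of $\psi_j$.}
\end{equation}

For $\sigma\in[s]^d$, let $w_\sigma$ be the labelling that writes $u_{e(l,\sigma_l)}$ on $B_l$ for each $l$. Colour $\sigma$ by the set $\{j\mid X\models\psi_j^{w_\sigma}\}$. Take $I$ and $\sigma^1,\dots,\sigma^s$ as in Theorem~\ref{HJ}, let $J$ be their common colour, and put $w_j=w_{\sigma^j}$. The labellings $w_j$ all agree on the blocks $B_l$ with $l\notin I$. Let $w^*$ agree with them on these blocks, and let it write $u$ on each $B_l$ with $l\in I$.

\medskip
\noindent Claim: For all $j\in[s]$, we have $X\models\psi_j^{w^*}$ iff $j\in J$.

\smallskip
\noindent\emph{Proof of Claim.} We use induction on $j$. If $\psi_j$ is an atom or a place holder, then the truth of its instance on $X$ does not depend on the labelling, and we are done.

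Otherwise, let $\psi_i$ be an immediate subformula of $\psi_j$. We show that $\psi_i^{w^*}$ and $\psi_i^{w_j}$ agree on every $Y\subseteq X$.
\begin{itemize}
\item If $|X\setminus Y|\geq2$, they agree by Lemma~\ref{layers}.
\item Let $Y=X\setminus\{v\}$. If $w^*(v)=w_j(v)$, then Lemma~\ref{layers} applies again. If not, then $v\in C_l$ for some $l\in I$. On $B_l$, the labelling $w^*$ writes $u$ and $w_j$ writes $u_{e(l,j)}$. Thus $\{w^*(v),w_j(v)\}=e(l,j)$, and \eqref{merge} applies.
\item If $Y=X$, then each of the two formulas is true iff $i\in J$. For the first this is the induction hypothesis, and for the second it is the definition of $J$.
\end{itemize}
As the main connective of $\psi_j$ is a subteam connective, $X\models\psi_j^{w^*}$ iff $X\models\psi_j^{w_j}$, and the latter holds iff $j\in J$.\hfill$\dashv$

\medskip
The labellings $w=w_1$ and $w^*$ satisfy (i) and (ii) by construction, and (iii) by the claim.
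\end{proof}

Contexts for $\FT$ have a more specific limitation: they cannot count the valuations that have two properties, one visible on small subteams and the other visible only when the valuation is omitted. Let $X$ be a finite team whose members are coloured red or blue. For $c\geq0$, let $\rho_c$ be a $\PD$-formula that is true on $Y\subseteq X$ iff all members of $Y$ are red and $|Y|\leq c$. For $A\subseteq X$, let $\theta_A$ be a $\PD$-formula such that for all $Y\subseteq X$,
\begin{equation}\label{thetaA}
Y\models\theta_A\iff|X\setminus Y|\geq2,\ \text{ or }\ X\setminus Y=\{v\}\text{ for some }v\in A.
\end{equation}

\begin{lem}\label{counting}
Let $\phi[r_0,r_1,\dots,r_n]$ be a context for $\FT$, let $c_1,\dots,c_n\geq0$, and let $t\geq1$. There are a finite coloured team $X$ and sets $A^+,A^-\subseteq X$ such that $A^+$ has exactly $t$ red members, $A^-$ has exactly one red member, and
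\[
X\models\phi[\theta_{A^+},\rho_{c_1},\dots,\rho_{c_n}]\iff X\models\phi[\theta_{A^-},\rho_{c_1},\dots,\rho_{c_n}].
\]
\end{lem}
\begin{proof}
Since $\psi\vee\chi\equiv\bneg(\bneg\psi\wedge\bneg\chi)$ and $\psi\to\chi\equiv\bneg((\psi\wedge\bneg\chi)\otimes\top)$, we may assume that $\phi$ uses only $\wedge$, $\bneg$ and $\otimes$. By the \emph{depth} of a context we mean its nesting depth of $\otimes$. Let $q$ be the depth of $\phi$, and put $n_j=3^j(1+c_1+\dots+c_n)$.

Let $X$ consist of $n_q+t+4$ red and equally many blue valuations, all agreeing on the variables in the atoms of $\phi$. By Locality, the truth of such an atom on $Y\subseteq X$ depends only on whether $Y$ is empty. Let $A^+$ consist of $t$ red and two blue valuations, and let $A^-$ consist of one red and two blue valuations. For a subformula $\psi$ of $\phi$, write $\psi^A$ for $\psi[\theta_A,\rho_{c_1},\dots,\rho_{c_n}]$.

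Let $Y,Y'$ be \emph{proper} subteams of $X$, and let $A,A'\in\{A^+,A^-\}$. Call $(Y,A)$ and $(Y',A')$ \emph{$j$-alike} if
\begin{itemize}
\item $Y\models\theta_A$ iff $Y'\models\theta_{A'}$, and
\item for each colour, the numbers of members of that colour in $Y$ and in $Y'$ are equal or are both at least $n_j$.
\end{itemize}

\noindent Claim: If $(Y,A)$ and $(Y',A')$ are $j$-alike and $\psi$ has depth at most $j$, then $Y\models\psi^A$ iff $Y'\models\psi^{A'}$.

\smallskip
\noindent\emph{Proof of Claim.} We use induction on $\psi$. The cases of atoms and place holders hold by the choice of $n_0$, and those of $\wedge$ and $\bneg$ are immediate. For the tensor, let $Y=Y_1\cup Y_2$. This divides $Y$ into the three cells $Y_1\setminus Y_2$, $Y_1\cap Y_2$ and $Y_2\setminus Y_1$. As $n_j=3n_{j-1}$, we can divide $Y'$ into three cells so that, in each colour, corresponding cells have equal sizes or both have size at least $n_{j-1}$. This gives a decomposition $Y'=Y_1'\cup Y_2'$ in which $Y_i'=Y'$ iff $Y_i=Y$. If $Y_i\neq Y$, then $Y_i$ and $Y_i'$ both omit at least two members of $X$, so they satisfy $\theta_A$ and $\theta_{A'}$. In either case, $(Y_i,A)$ and $(Y_i',A')$ are $(j-1)$-alike. The induction hypothesis and symmetry complete the step.\hfill$\dashv$

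\medskip
We now show by induction on $\psi$ that $\psi^{A^+}$ and $\psi^{A^-}$ agree on $X$. Since $X$ satisfies neither $\theta_{A^+}$ nor $\theta_{A^-}$, only the tensor needs attention. Let $A$ be one of $A^+,A^-$ and let $A'$ be the other. Suppose $X=Y_1\cup Y_2$, so that the sets $Z_i=X\setminus Y_i$ are disjoint. By the claim and the induction hypothesis, it suffices to find a decomposition $X=Y_1'\cup Y_2'$ such that for each $i$, either $Y_i=Y_i'=X$, or $(Y_i,A)$ and $(Y_i',A')$ are $q$-alike.

Case 1: Neither $Z_i$ is a singleton. Take $Y_i'=Y_i$.

Case 2: Exactly one $Z_i$ is a singleton, say $\{v\}$. Each colour occurs both inside and outside $A'$. So there is $v'$ of the same colour as $v$ such that $v'\in A'$ iff $v\in A$. Obtain $Y_1',Y_2'$ from $Y_1,Y_2$ by interchanging $v$ and $v'$.

Case 3: $Z_1=\{v_1\}$ and $Z_2=\{v_2\}$. Choose distinct blue $v_1',v_2'$ such that $v_i'\in A'$ iff $v_i\in A$, and put $Y_i'=X\setminus\{v_i'\}$. All four teams $Y_i,Y_i'$ have at least $n_q$ members of each colour, so this choice is as required.
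\end{proof}

\section{Non-uniformly definable connectives in team logics}\label{sec:results}

In this section, we prove the main results. We begin with the truth functions
\[
f_m(x_1,\dots,x_m,y_1,\dots,y_m,z)=\prod_{i=1}^m(x_i+y_iz).
\]
On arguments from $\PD$, the formula $\widehat{f_m}(\vec\theta,\vec\eta,\chi)$ says what $\bigwedge_i(\theta_i\otimes(\eta_i\wedge\chi))$ says, with the extra demand that the right-hand parts of the $m$ splittings satisfy $\chi$ \emph{jointly}.

\begin{thm}\label{main}
Let $\LL$ be a logic with $\PD\leq\LL$ whose connectives are subteam connectives of arity at most $k$. If $m\geq2^k$, then $\widehat{f_m}$ is not uniformly definable in $\LL$.
\end{thm}
\begin{proof}
Suppose that $\phi[r_1,\dots,r_{2m+1}]$ uniformly defines $\widehat{f_m}$. Let $\Sigma=\{\emptyset,\{1\},\dots,\{m\}\}$, so that $|\Sigma|>2^k$. Let $o=\emptyset$, and let $u$ be the word $\{1\}\{2\}\cdots\{m\}$. For a two-element set $e\subseteq\Sigma$, obtain $u_e$ from $u$ by replacing one non-empty letter of $e$ with the other letter of $e$. Each $u_e$ lacks one of the letters $\{1\},\dots,\{m\}$.

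Let $X$ be the partitioned team given by Lemma~\ref{key}. As side arguments we take, in the places $y_1,\dots,y_m$, a formula $\eta$ true on just the subteams of $X$ with at most one member. In the place $z$ we take a formula $\chi$ true on just the subteams contained in a block. Then for every labelling $w$,
\begin{equation}\label{block}
X\models\widehat{f_m}(\theta_1^w,\dots,\theta_m^w,\eta,\dots,\eta,\chi)\iff\text{all of $\{1\},\dots,\{m\}$ occur in one block.}
\end{equation}
Indeed, if a block $B$ contains $v_1,\dots,v_m$ with $w(v_i)=\{i\}$, then the teams $X\setminus\{v_i\}$, $\{v_i\}$ and $B$ are witnesses. Conversely, let $Y_i\models\theta_i^w$, $Z_i\models\eta$ and $U\models\chi$ be witnesses. Then $X\setminus Y_i\subseteq Z_i\cap U$, so $X\setminus Y_i$ has at most one member. By \eqref{theta}, $X\setminus Y_i=\{v_i\}$ with $w(v_i)=\{i\}$. All the $v_i$ belong to $U$, and hence to one block.

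Now take $w$ and $w^*$ from Lemma~\ref{key}. By \eqref{block}, property (i) gives $X\not\models\phi^w$ and property (ii) gives $X\models\phi^{w^*}$. This contradicts property (iii).
\end{proof}

The arity of the connective in Theorem~\ref{main} is exponential in $k$. If we go beyond team versions of truth functions, then one additional argument is enough.

Let $m\geq2$. Call a team $Y$ \emph{critical} for $\theta_1,\dots,\theta_m$ if $Y$ satisfies none of these formulas, while $Y\setminus\{v\}$ satisfies at least one of them for every $v\in Y$. The \emph{weight} of $v$ in $Y$ is the sum of the numbers $2^{i-1}$ for which $Y\setminus\{v\}\models\theta_i$. If $N$ is finite and contains the variables of the $\theta_i$, then distinct members of a critical team differ on $N$, by Locality. In particular, critical teams are finite. Define
\[
X\models\cnt_m(\theta_1,\dots,\theta_m)\iff\text{every critical $Y\subseteq X$ has total weight $2^{m-1}|Y|$.}
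\]
This is a subteam connective. Its instances are downward closed and true on the empty team. They also satisfy Locality, since the critical subteams of $X\res N$ are exactly the restrictions of the critical subteams of $X$, with the same weights. So every instance is equivalent to a $\PD$-formula.

\begin{thm}\label{hierarchy}
Let $k\geq1$, and let $\LL$ be a logic with $\PD\leq\LL$ whose connectives are subteam connectives of arity at most $k$. Then the $(k+1)$-ary connective $\cnt_{k+1}$ is not uniformly definable in $\LL$.
\end{thm}
\begin{proof}
Put $m=k+1$, and let $\Sigma$ consist of the non-empty subsets of $[m]$. Then $|\Sigma|=2^{k+1}-1>2^k$. Identify the letters with the numbers $1,\dots,2^m-1$ by binary notation, and let $o=2^{m-1}$, their average. For any labelling $w:X\to\Sigma$, the only subteam of $X$ that is critical for $\theta_1^w,\dots,\theta_m^w$ is $X$, and the weight of $v$ is $w(v)$. Thus
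\begin{equation}\label{balance}
X\models\cnt_m(\theta_1^w,\dots,\theta_m^w)\iff\sum_{v\in X}(w(v)-o)=0.
\end{equation}

Let $K=(2^m)!$. Let $u$ consist of $K$ copies of each letter and $K$ further copies of $o-1$. For $e=\{a,a'\}$ with $a<a'$, obtain $u_e$ from $u$ by changing $K/(a'-a)$ copies of $a$ into $a'$. A block that carries $u$ contributes $-K$ to the sum in \eqref{balance}, and a block that carries some $u_e$ contributes $0$. Given any context $\phi$ for $\LL$, take $X$, $w$ and $w^*$ from Lemma~\ref{key}. The sum is zero for $w$ and negative for $w^*$, whereas $\phi^w$ and $\phi^{w^*}$ agree on $X$. So $\phi$ does not uniformly define $\cnt_m$.
\end{proof}

Next, we consider elementary connectives. Lemma~\ref{layers} fails for connectives such as $\multimap$, and we use a circuit lower bound instead. \citet{Rossman08} proved that, for every fixed $t\geq3$, circuits of constant depth with negations and unbounded fan-in conjunctions and disjunctions need size $\omega(M^{t/4})$ to decide whether a graph on $M$ vertices has a $t$-clique. He used this to separate the finite-variable fragments of first-order logic on ordered graphs, and we apply it in a similar way.

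\begin{thm}\label{elementary}
Let $\LL$ be a logic with $\PD\leq\LL$ that has finitely many connectives, all of them elementary. Then for all sufficiently large $t$, the team version of
\[
g_t=\prod_{1\leq i<j\leq t}(x_{ij}+y_iz+y_jz')
\]
is not uniformly definable in $\LL$.
\end{thm}
\begin{proof}
Let $c\geq1$ bound the number of variables in the first-order truth conditions of the connectives of $\LL$. Let $t>32(c+1)$, and suppose that $\phi$ uniformly defines $\widehat{g_t}$.

Given a large number $M$, let $b$ be the least power of two with $2^b\geq M$. Take a set $N$ of variables that includes those of $\phi$ and satisfies $2^{|N|}=4b$. Put $X=2^N$. The number $D=2^{4b}$ of subteams of $X$ satisfies $M^4\leq D\leq M^8$. Split $X$ into halves $V$ and $V'$ of size $2b$, fix a bijection between them, and write $A'\subseteq V'$ for the image of $A\subseteq V$. As $\binom{2b}{b}\geq M$, we can choose $M$ distinct $b$-element subsets of $V$ as vertices.

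For a graph $G$ on these vertices, we use the following arguments.
\begin{itemize}
\item In each place $x_{ij}$: a formula $\theta_G$ true on just $\emptyset$ and the subsets of the teams $A\cup B'$, where $A,B$ are adjacent in $G$.
\item In each place $y_i$: a formula true on just the subsets of the teams $X\setminus(A\cup A')$, where $A$ is a vertex.
\item In the places $z$ and $z'$: formulas true on just the subsets of $V$ and of $V'$, respectively.
\end{itemize}
The resulting instance of $\widehat{g_t}$ is true on $X$ iff $G$ has a $t$-clique. Indeed, a clique $A_1,\dots,A_t$ gives the witnesses $A_i\cup A_j'$, $X\setminus(A_i\cup A_i')$, $V$ and $V'$. Conversely, given witnesses, choose vertices $A_i$ such that the witness for $y_i$ is disjoint from $A_i\cup A_i'$. Then the witness for $x_{ij}$ must include $A_i\cup A_j'$. Since all vertices have size $b$, it follows that $A_i$ and $A_j$ are adjacent.

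We now evaluate the corresponding instance of $\phi$ by a circuit whose inputs are the edges of $G$. The circuit computes the truth values of all subformulas on all $D$ subteams. Each value of $\theta_G$ is a constant or a disjunction of inputs. The values of the atoms and of the other arguments are constants. For each occurrence of a connective, we use one gate for each subformula of its truth condition and each assignment of teams to its at most $c$ variables. This takes constant depth and $O(D^{c+1})$ gates and wires. As $\phi$ is fixed, we obtain circuits of constant depth and size $O(M^{8(c+1)})$ for the $t$-clique problem. This contradicts Rossman's theorem.
\end{proof}

This proof uses only four distinct arguments. Hence no finite set of elementary connectives uniformly defines even all the $4$-ary connectives that arise from team versions by identifying arguments.

For the standard logics we can say exactly which team versions are uniformly definable. A monotone truth function is \emph{read-once} if it is constant or can be written with sums and products so that no variable occurs twice. A \emph{minterm} of $f$ is a minimal set of variables such that setting them to $1$ forces the value $1$. A \emph{maxterm} is a minimal set of variables such that setting them to $0$ forces the value $0$. Every minterm meets every maxterm.

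\begin{thm}[\citealp{Gurvich77,KLNSW93}]\label{gurvich}
A non-constant monotone truth function is read-once iff every minterm and every maxterm have exactly one variable in common.
\end{thm}

\begin{thm}\label{readonce}
Let $\LL$ be a fragment of $\FT$ that contains $\PD$, for example $\PD$, $\PT$ or $\FT$. The team version of a monotone truth function $f$ is uniformly definable in $\LL$ if and only if $f$ is read-once, where definitions are required to be correct for arguments from $\PD$.
\end{thm}
\begin{proof}
On arguments from $\PD$, the team versions of $0$, $1$ and $x_i$ are defined by $\bot$, $\top$ and $r_i$. Let $g$ and $h$ have disjoint sets of variables. Then the team version of $gh$ is $\widehat g\wedge\widehat h$. The team version of $g+h$ is $\widehat g\otimes\widehat h$: given witnesses for $g+h$, split the team according to whether $g$ or $h$ takes the value $1$, and restrict the witnesses by downward closure; the converse is immediate. By induction, the team version of every read-once function is defined by a context for $\PD$.

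Now suppose that $f$ is not read-once, and that some context for $\FT$ defines $\widehat f$. By Theorem~\ref{gurvich}, there are a minterm $T$ and a maxterm $C$ such that $S=T\cap C$ has at least two members. Let $H$ be the set of variables outside $T\cup C$. Set the variables in $T\setminus C$ to $1$ and those in $C\setminus T$ to $0$. This gives a function $g$ of the variables in $S\cup H$, and by substituting $\top$ and $\bot$ we get a context that defines $\widehat g$. By the choice of $T$ and $C$,
\begin{equation}\label{gprops}
g(S)=1,\qquad g(P)=0\ \text{ for }P\subsetneq S,\qquad g(H)=0,\qquad g(H\cup\{i\})=1\ \text{ for }i\in S.
\end{equation}

Call a list $P_1,\dots,P_t$ of subsets of $S\cup H$ \emph{admissible} if $g(P_j)=1$ and $S\nsubseteq P_j$ for all $j$, and every $i\in S$ is missing from some $P_j$. Admissible lists exist: take $H\cup\{i\}$ and $H\cup\{i'\}$ for distinct $i,i'\in S$. By \eqref{gprops}, every member of an admissible list meets $H$. The \emph{cost} of the list is $\sum_j|P_j\cap H|$. Fix an admissible list $P_1,\dots,P_t$ of least cost, and for $l\in H$ let $c_l$ be the number of $j$ with $l\in P_j$.

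In the context for $\widehat g$, identify all the place holders for $S$, and apply Lemma~\ref{counting} with the numbers $c_l$ and $t$. We obtain $X$, $A^+$ and $A^-$. Let $\gamma_A$ be the instance of $\widehat g$ with $\theta_A$ in each place $i\in S$ and $\rho_{c_l}$ in each place $l\in H$. By the lemma, $\gamma_{A^+}$ and $\gamma_{A^-}$ agree on $X$. We derive a contradiction by showing that the first is true on $X$ and the second is false.

Let $v_1,\dots,v_t$ be the red members of $A^+$. Put $P(v_j)=P_j$, and put $P(v)=S$ for all other $v\in X$. Let $Y_i=\{v\mid i\in P(v)\}$ for $i\in S\cup H$. For $i\in S$, the set $X\setminus Y_i$ is a non-empty subset of $A^+$, so $Y_i\models\theta_{A^+}$. For $l\in H$, the team $Y_l$ consists of $c_l$ red valuations. Since $g(P(v))=1$ for all $v$, we have $X\models\gamma_{A^+}$.

Suppose that $X\models\gamma_{A^-}$, with witnesses $Y_i$ for $i\in S\cup H$. Put $P(v)=\{i\mid v\in Y_i\}$, and call $v$ \emph{special} if $S\nsubseteq P(v)$. As $Y_i\neq X$ for all $i\in S$, the sets $P(v)$ for special $v$ form an admissible list. Its cost is at most $\sum_{l\in H}|Y_l|\leq\sum_{l\in H}c_l$, so this cost is the least possible.

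Let $v$ be special. Then $P(v)$ meets $H$, so $v$ is red. Deleting $P(v)$ from the list lowers the cost, and must therefore destroy admissibility. Hence $X\setminus Y_i=\{v\}$ for some $i\in S$, and $v\in A^-$ by \eqref{thetaA}. But $A^-$ has only one red member. So there is exactly one special valuation $v$, and it is missing from $Y_i$ for every $i\in S$. Then $P(v)\subseteq H$, and $g(P(v))=0$ by \eqref{gprops}. This contradicts the choice of the witnesses.
\end{proof}

In particular, the team version of ternary majority is not uniformly definable in $\PT$ or in $\FT$, since $\{x,y\}$ is both a minterm and a maxterm. The corresponding classification for $\Inql$ follows from the theorem of \citet{CB19}. If $f$ has a maxterm with at least two variables, then fixing suitable variables turns $f$ into $x+y$, whose team version is the tensor. So $\widehat f$ is uniformly definable in $\Inql$ iff $f$ is constant or a product of variables.

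We close the section with the consequences for compositional translations. \citet{Yang17} showed that a logic can be translatable into $\PD$ without being compositionally translatable into it. Part (i) below shows that this happens for every target logic of the kinds that we have considered.

\begin{cor}\label{translations}
\leavevmode
\begin{description}
\item[(i)] Let $\PD\leq\LL$. Suppose that the connectives of $\LL$ are subteam connectives of bounded arity, or that they are finitely many and elementary. Then there is a monotone truth function $f$ such that $\PD(\widehat f)\leq\LL$ but $\PD(\widehat f)\not\leqc\LL$.
\item[(ii)] For $k\geq2$, let $\PD_k$ be $\PD$ extended by $\cnt_2,\dots,\cnt_k$. All these logics have the expressive power of $\PD$, and they form a strictly increasing chain under $\leqc$.
\end{description}
\end{cor}
\begin{proof}
Part (i) follows from Lemma~\ref{versions} and Theorems~\ref{main} and~\ref{elementary}. Part (ii) follows from Theorem~\ref{hierarchy} and the discussion before it.
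\end{proof}

\section{Concluding remarks}

\citet{Yang17} suggested that team semantics, although compositional, loses uniformity at another level. Our results show that the loss does not come from a particular choice of primitives. They also indicate what is missing, namely a way to refer to the same subteam in several places. Variable binding provides this. With existential quantifiers over propositional variables, we have for arguments from $\PD$
\[
\widehat f(\theta_1,\dots,\theta_n)\equiv\exists q_1\dots\exists q_n\Bigl(f(q_1,\dots,q_n)\wedge\bigwedge_{i=1}^n(\neg q_i\otimes\theta_i)\Bigr),
\]
where $f(q_1,\dots,q_n)$ is written with $\wedge$ and $\otimes$, and the $q_i$ must be chosen not to occur in the arguments. Modalities, on the other hand, do not help. On the Kripke model whose worlds are the valuations and whose accessibility relation is empty, the usual team modalities are subteam connectives. So Theorem~\ref{main} also applies to modal dependence logic and modal team logic.

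We finish with two open problems. First, Theorem~\ref{readonce} shows that the majority connective is not uniformly definable from the standard connectives, but we do not know whether it is uniformly definable from arbitrary binary subteam connectives. Second, suppose that $\widehat f$ is uniformly definable in the extension of $\FT$ by the team versions of a set $\mathcal G$ of monotone truth functions. Must $f$ be a read-once composition of sums, products, constants and members of $\mathcal G$? Theorem~\ref{readonce} is the case $\mathcal G=\emptyset$, and the proof of Lemma~\ref{counting} does not extend directly to the general case.

\begin{thebibliography}{99}

\bibitem[Abramsky and V\"a\"an\"anen(2009)]{AV09}
Abramsky, S., and V\"a\"an\"anen, J. (2009). From IF to BI. \emph{Synthese}, 167, 207--230.

\bibitem[Anttila and Knudstorp(2025)]{AK25}
Anttila, A., and Knudstorp, S.~B. (2025). Convex team logics. arXiv:2503.21850.

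\bibitem[Barbero(2024)]{Barbero24}
Barbero, F. (2024). Two strong undefinability results in inquisitive and team semantics. arXiv:2407.20889.

\bibitem[Chandra et~al.(1983)]{CFL83}
Chandra, A.~K., Furst, M.~L., and Lipton, R.~J. (1983). Multi-party protocols. In \emph{Proceedings of STOC 1983}, 94--99.

\bibitem[Chattopadhyay et~al.(2007)]{CKKSTT07}
Chattopadhyay, A., Krebs, A., Kouck\'y, M., Szegedy, M., Tesson, P., and Th\'erien, D. (2007). Languages with bounded multiparty communication complexity. In \emph{Proceedings of STACS 2007}, 500--511.

\bibitem[Ciardelli(2009)]{Ciardelli09}
Ciardelli, I. (2009). \emph{Inquisitive Semantics and Intermediate Logics}. Master's thesis, University of Amsterdam.

\bibitem[Ciardelli and Barbero(2019)]{CB19}
Ciardelli, I., and Barbero, F. (2019). Undefinability in inquisitive logic with tensor. In \emph{Logic, Rationality, and Interaction (LORI 2019)}, 29--42.

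\bibitem[Ciardelli and Roelofsen(2011)]{CR11}
Ciardelli, I., and Roelofsen, F. (2011). Inquisitive logic. \emph{Journal of Philosophical Logic}, 40, 55--94.

\bibitem[Engstr\"om and Lorimer Olsson(2023)]{EL23}
Engstr\"om, F., and Lorimer Olsson, O. (2023). The propositional logic of team properties. arXiv:2303.14022.

\bibitem[Galliani(2013)]{Galliani13}
Galliani, P. (2013). Epistemic operators in dependence logic. \emph{Studia Logica}, 101, 367--397.

\bibitem[Gurvich(1977)]{Gurvich77}
Gurvich, V.~A. (1977). On repetition-free Boolean functions. \emph{Uspekhi Matematicheskikh Nauk}, 32(1), 183--184.

\bibitem[Hales and Jewett(1963)]{HJ63}
Hales, A.~W., and Jewett, R.~I. (1963). Regularity and positional games. \emph{Transactions of the American Mathematical Society}, 106, 222--229.

\bibitem[Hella(1989)]{Hella89}
Hella, L. (1989). Definability hierarchies of generalized quantifiers. \emph{Annals of Pure and Applied Logic}, 43, 235--271.

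\bibitem[Hella et~al.(2024)]{HLV24}
Hella, L., Luosto, K., and V\"a\"an\"anen, J. (2024). Dimension in team semantics. \emph{Mathematical Structures in Computer Science}, 34, 410--454.

\bibitem[Hodges(1997)]{Hodges97}
Hodges, W. (1997). Compositional semantics for a language of imperfect information. \emph{Logic Journal of the IGPL}, 5, 539--563.

\bibitem[Kamp(1968)]{Kamp68}
Kamp, H. (1968). \emph{Tense Logic and the Theory of Linear Order}. PhD thesis, University of California, Los Angeles.

\bibitem[Karchmer et~al.(1993)]{KLNSW93}
Karchmer, M., Linial, N., Newman, I., Saks, M., and Wigderson, A. (1993). Combinatorial characterization of read-once formulae. \emph{Discrete Mathematics}, 114, 275--282.

\bibitem[Kontinen and V\"a\"an\"anen(2009)]{KV09}
Kontinen, J., and V\"a\"an\"anen, J. (2009). On definability in dependence logic. \emph{Journal of Logic, Language and Information}, 18, 317--332.

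\bibitem[Rabinovich and Maoz(2001)]{RM01}
Rabinovich, A., and Maoz, S. (2001). An infinite hierarchy of temporal logics over branching time. \emph{Information and Computation}, 171, 306--332.

\bibitem[Rossman(2008)]{Rossman08}
Rossman, B. (2008). On the constant-depth complexity of $k$-clique. In \emph{Proceedings of STOC 2008}, 721--730.

\bibitem[Sierpi\'nski(1945)]{Sierpinski45}
Sierpi\'nski, W. (1945). Sur les fonctions de plusieurs variables. \emph{Fundamenta Mathematicae}, 33, 169--173.

\bibitem[V\"a\"an\"anen(2007)]{Vaananen07}
V\"a\"an\"anen, J. (2007). \emph{Dependence Logic}. Cambridge University Press.

\bibitem[Yang(2017)]{Yang17}
Yang, F. (2017). Uniform definability in propositional dependence logic. \emph{Review of Symbolic Logic}, 10, 65--79. arXiv:1501.00155.

\bibitem[Yang and V\"a\"an\"anen(2016)]{YV16}
Yang, F., and V\"a\"an\"anen, J. (2016). Propositional logics of dependence. \emph{Annals of Pure and Applied Logic}, 167, 557--589.

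\bibitem[Yang and V\"a\"an\"anen(2017)]{YV17}
Yang, F., and V\"a\"an\"anen, J. (2017). Propositional team logics. \emph{Annals of Pure and Applied Logic}, 168, 1406--1441.

\end{thebibliography}

\end{document}
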